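# A short proof that the uniform spanning tree of the four-dimensional torus converges to the continuum random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg proved that the distances between random points of the uniform spanning tree of $\mathbb Z_n^4$, divided by a factor of order $n^2(\log n)^{1/6}$, converge to those of the Brownian continuum random tree. We give a short proof. We cut the walks in Wilson's algorithm at cut times of their lifts to $\mathbb Z^4$. By Poisson approximation, the resulting pieces intersect in the same pattern as the coincidences in a birthday problem. No concentration estimate for the capacity of loop-erased walk is needed.

## 1. Introduction

Let $t_1<t_2<\cdots$ be the points of a Poisson process on $[0,\infty)$ with intensity $t\,dt$. Start with a segment of length $t_1$ with endpoints $z_1,z_2$. For $j\ge2$, attach a segment of length $t_j-t_{j-1}$ at a uniform point of the current tree, and call its free end $z_{j+1}$. This is Aldous's construction of the continuum random tree. Let $\mu_k$ be the joint law of the distances between $z_1,\dots,z_k$.

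For a finite tree $F$, let $d_F(x,y)$ be the number of vertices on the path from $x$ to $y$.

**Theorem** (Schweinsberg [14]). *Let $\mathcal T$ be a uniform spanning tree of $\mathbb Z_n^4$, and let $x_1,x_2,\dots$ be independent uniform vertices, independent of $\mathcal T$. There are constants $\gamma_n$, bounded away from $0$ and $\infty$, such that for every $k\ge2$,*
$$\left(\frac{d_{\mathcal T}(x_i,x_j)}{\gamma_n\,n^2(\log n)^{1/6}}\right)_{1\le i<j\le k}\ \xrightarrow{\ d\ }\ \mu_k\qquad(n\to\infty).$$

**Previous work.** Aldous [1] proved the analogous statement for complete graphs. Peres and Revelle [13] proved it for a class of graphs that includes $\mathbb Z_n^d$ with $d\ge5$. The exponent $1/6$ was conjectured by Benjamini and Kozma [4]. To my knowledge, Schweinsberg's proof is the only previous proof of the theorem. Later work strengthens the topology for $d\ge5$, taking [13] as input [2], or studies the infinite lattice $\mathbb Z^4$ [5, 8, 9, 12]. None of that later work is used here.

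**What is new.** The contribution is the proof. From [13, 14] we keep the plan of cutting the walks in Wilson's algorithm into segments, comparing with a complete graph, and using an auxiliary root. The technical core is replaced as follows.

1. **No capacity concentration.** In [14] the coupling is built one segment at a time, conditionally on the past. This requires the capacity of every loop-erased segment to be concentrated (§§3.2 and 4.3 there). We couple the whole intersection pattern at once. For this we need only the order of one intersection probability and an upper bound on another (Lemma 5).
2. **Exact cutting.** We cut at true cut times of the lifted walks, so the loop-erased lengths telescope. The segments can then be so short that any one of them is negligible by the trivial bound on its length. One deterministic induction (Lemma 3) and Lemma 6 replace the local cutpoints, the quantitative length concentration and the labelling arguments of §§2.5, 3.1, 3.3 and 4.2.
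3. **One intersection bound.** A single union bound (Lemma 4) replaces the separate upper bounds for intersections, long loops and loops around the torus in §§2.3–2.4.
4. **A path as root.** We start Wilson's algorithm from an extra path. This removes the weighted graphs, the killing times and the stochastic domination theorem.

The only results specific to dimension four that we quote are three classical estimates of Lawler on $\mathbb Z^4$. As in [14], we do not claim that $\gamma_n$ converges.

## 2. Conventions and quoted results

Constants $c,C>0$ may change from line to line, and $n$ is large. "With high probability" means with probability tending to $1$. We write $o_P(a_n)$ for a quantity whose ratio to $a_n$ tends to $0$ in probability.

A path $\omega$ is a sequence of vertices, $|\omega|$ is its number of entries, and $\mathrm{LE}(\omega)$ is its chronological loop-erasure. In set operations, a path stands for its set of vertices.

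We use Wilson's algorithm [16], Kirchhoff's effective resistance formula and Rayleigh monotonicity; see [10, Chapters 2 and 4]. We also use the following two results.

**(A) Aldous [1].** The distances between $k$ independent uniform vertices in the uniform spanning tree of the complete graph $K_m$, divided by $\sqrt m$, converge in law to $\mu_k$.

**(P) Poisson approximation [3, Theorem 2].** Let $\zeta_1,\dots,\zeta_N$ be i.i.d., and for $a<b$ let $\chi_{ab}=f(\zeta_a,\zeta_b)\in\{0,1\}$ have mean $p$. Suppose that any two of these indicators sharing exactly one index both equal $1$ with probability at most $q$. Then $(\chi_{ab})_{a<b}$ is within total variation distance $CN^3(p^2+q)$ of an array of independent Poisson$(p)$ variables.

In the notation of [3], $b_1\le N^3p^2$, $b_2\le N^3q$ and $b_3=0$. Limit theorems of this type go back to Silverman and Brown [15].

### Random walk on $\mathbb Z^4$

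Let $S,S',S''$ be independent simple random walks on $\mathbb Z^4$ started at $0$. Call $t$ a *cut time* if $S[0,t)\cap S[t,\infty)=\emptyset$. In particular, $0$ is a cut time. The *retained times* of $S$ are
$$\sigma_0=\max\{t:S_t=S_0\},\qquad \sigma_{j+1}=\max\{t:S_t=S_{\sigma_j+1}\},$$
so that $\mathrm{LE}(S)=(S_{\sigma_j})_{j\ge0}$. Let $\rho(t)$ be the number of retained times in $[0,t)$.

If a path is a concatenation of vertex-disjoint subpaths, loop-erasure acts on each subpath separately. In particular,
$$|\mathrm{LE}(S[u,v))|=\rho(v)-\rho(u)\qquad\text{for cut times }u<v. \tag{1}$$

The three estimates of Lawler are as follows.

**(L1)** [6, Theorem 3.5.1]. $P\big(S[1,t]\cap(S'[0,t]\cup S''[0,t])=\emptyset\big)\le C/\log t$.

**(L2)** [6, Lemma 7.7.4]. The probability that $[t-t(\log t)^{-6},\,t+1]$ contains no cut time is $O(\log\log t/\log t)$. In particular, there are almost surely infinitely many cut times.

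**(L3)** [6, Theorem 7.7.5] and [7]. There is a deterministic function $\phi(t)\asymp t(\log t)^{-1/3}$ such that $\rho(t)/\phi(t)\to1$ in probability.

### Two elementary bounds

The standard Gaussian estimate is $P(S_t=z)\le Ct^{-2}e^{-c|z|^2/t}$ for $t\ge1$. Since $\sum_{y\in\mathbb Z^4\setminus\{0\}}e^{-\beta|y|^2}\le C\beta^{-2}$ for all $\beta>0$, it gives
$$\sum_{y\in\mathbb Z^4\setminus\{0\}}P(S_t=z+ny)\le Cn^{-4}\qquad(t\ge0,\ |z|\le n/2). \tag{2}$$

We also use the usual mixing bound, with an independent fair bit $\xi\in\{0,1\}$ to remove periodicity:
$$d_{\mathrm{TV}}\big(S_{t+\xi}\bmod n,\ \text{uniform}\big)\le Ce^{-ct/n^2}\qquad(t\ge n^2). \tag{3}$$
Indeed, the Fourier coefficient at $\theta\in\frac{2\pi}{n}\mathbb Z_n^4$ is $\lambda^t(1+\lambda)/2$, where $\lambda=\frac14\sum_j\cos\theta_j$. It vanishes if $\lambda=-1$. Also $|\lambda|\le e^{-c\delta^2}$, where $\delta$ is the distance modulo $2\pi$ from $\theta$ to $\{0,(\pi,\pi,\pi,\pi)\}$. Plancherel's identity now gives (3).

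## 3. Wilson's algorithm started from a path

Given finite paths $\omega^0,\dots,\omega^k$ in a graph, define their *run* as follows. Put $F_0=\mathrm{LE}(\omega^0)$. For $i=1,\dots,k$, stop $\omega^i$ when it first hits $F_{i-1}$, and add its loop-erasure to $F_{i-1}$ to get $F_i$.

Let $x_i$ be the first vertex of $\omega^i$. The run *succeeds* if each $\omega^i$ with $i\ge1$ does hit $F_{i-1}$, and the subtree of $F_k$ spanned by $x_1,\dots,x_k$ is disjoint from $F_0$. Its *output* is then $(d_{F_k}(x_i,x_j))_{1\le i<j\le k}$. A failed run has output $\dagger$.

The first lemma is a variant of the root comparison in [13].

**Lemma 1.** *Let $G$ be a finite connected graph with uniform spanning tree $\mathcal T$. Let $\omega^1,\dots,\omega^k$ be initial segments, of arbitrary random lengths, of independent simple random walks from uniform vertices $x_1,\dots,x_k$. Let $\omega^0$ be a random path independent of these walks. Then the total variation distance between the output and $(d_{\mathcal T}(x_i,x_j))_{i<j}$ is at most the probability that the run fails.*

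*Proof.* Condition on $x_1,\dots,x_k$ and on $F_0=W$. With the infinite walks as input, the run is the beginning of Wilson's algorithm on the contracted graph $G/W$. So it produces a subtree of a uniform spanning tree conditioned to contain $W$.

Let $\tau$ be a tree, disjoint from $W$, that contains $x_1,\dots,x_k$ and has no other leaves. A tree containing $x_1,\dots,x_k$ has $\tau$ as the subtree they span exactly when it contains $\tau$. Moreover,
$$P(\text{the run succeeds with spanned subtree }\tau)\le P(\tau\subset\mathcal T\mid W\subset\mathcal T)\le P(\tau\subset\mathcal T).$$
For the second inequality, list the edges of $\tau$ as $e_1,e_2,\dots$. By Kirchhoff's formula, $P(\tau\subset\mathcal T)$ is the product over $j$ of the effective resistance across $e_j$ in $G/\{e_1,\dots,e_{j-1}\}$. Contracting $W$ as well can only decrease each factor.

Thus the law of the output, restricted to success, is bounded above by the law of $(d_{\mathcal T}(x_i,x_j))_{i<j}$. The lemma follows. ∎

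Call the vertices of $K_m$ *letters*. A sequence of independent uniform letters is a simple random walk on $K_m$ with holding steps. These steps do not affect loop-erasure, so Lemma 1 applies to such sequences. For $\varepsilon\in(0,1)$ put
$$M_0=\lceil\varepsilon^2\sqrt m\,\rceil,\qquad M_1=\dots=M_k=M=\lceil\varepsilon^{-3}\sqrt m\,\rceil. \tag{4}$$

**Lemma 2.** *Let $Y^0,\dots,Y^k$ be independent, with $Y^i$ consisting of $M_i$ independent uniform letters. As $m\to\infty$, their run fails with probability at most $(2k+2)\varepsilon+o(1)$.*

*Proof.* We omit $o(1)$ terms. Except with probability $\varepsilon^4$, the letters of $Y^0$ are distinct. Condition on such a $Y^0$. Each other $Y^i$ then misses $F_0$ with probability $(1-M_0/m)^M\le e^{-1/\varepsilon}\le\varepsilon$. At a cost of $k\varepsilon$, we may therefore prolong $Y^1,\dots,Y^k$ to infinite sequences.

Let $h=\lceil\varepsilon\sqrt m\rceil$, and let $\sigma$ be the number of entries of $Y^1$ before it hits $F_0$. Then $P(\sigma<h)\le hM_0/m\to\varepsilon^3$. Given $\sigma$, these entries are independent and uniform outside $F_0$.

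Call an entry *bad* if it equals one of the first $h$ vertices of the loop-erasure built before it. Any other entry either lengthens the loop-erasure by one or leaves it with more than $h$ vertices. Given $\sigma\ge h$, one of the last $h$ entries is bad with probability at most $h^2/(m-M_0)\to\varepsilon^2$. If none is bad, then $|F_1\setminus F_0|\ge h$.

In that case, each of $Y^2,\dots,Y^k$ first enters $F_1$ at a vertex of $F_0$ with probability at most $M_0/h\to\varepsilon$. If none does, then $F_k\setminus F_0$ is connected and contains the $k$ starting points, so the run succeeds. The errors sum to $\varepsilon^4+k\varepsilon+\varepsilon^3+\varepsilon^2+(k-1)\varepsilon\le(2k+2)\varepsilon$. ∎

The next lemma is deterministic. Split the entries of each $\omega^i$ into $M_i$ consecutive nonempty subpaths, called *pieces*. List all the pieces in order as $P_1,\dots,P_N$, starting with those of $\omega^0$. Give each piece $P_a$ a letter $y_a$, and let $Y^i$ be the sequence of letters of the pieces of $\omega^i$. Let $R$ be the number of pairs $a<b$ with $y_a=y_b$.

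**Lemma 3.** *Let $0\le\ell\le\Delta$, and suppose that:*

*(a) each piece meets at most one other piece;*

*(b) for $a<b$, we have $y_a=y_b$ if and only if $\mathrm{LE}(P_a)\cap P_b\ne\emptyset$;*

*(c) $2|P_a|\le\Delta$ for all $a$, and $\big|\sum_{a\in I}|\mathrm{LE}(P_a)|-\ell|I|\big|\le\Delta$ whenever $I$ indexes consecutive pieces of one path.*

*If the run of $(Y^i)$ succeeds with output $D'$, then the run of $(\omega^i)$ succeeds, and its output $D$ satisfies*
$$\max_{i<j}|D_{ij}-\ell D'_{ij}|\le(2R+1)\Delta.$$

*Proof.* By (a) and (b), no letter occurs more than twice. Carry out the two runs in parallel, reading one piece for each letter. At each stage, the current graph of a run consists of the tree completed so far and the *active path*, which is the loop-erasure of what has been read of the current input path. The completed tree is empty until the zeroth path has been read.

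Call the current graphs $H$ for the pieces and $H'$ for the letters. We show by induction that the vertices of $H$ split into connected sets $V_y$, $y\in H'$, with the following properties.

- Contracting each $V_y$ to $y$ turns the completed tree and the directed active path of $H$ into those of $H'$.
- Each edge between different sets joins the last vertex of some $P_a$, lying in $V_{y_a}$, to the first vertex of the next piece $P_{a+1}$ of the same path, lying in $V_{y_{a+1}}$.
- $V_y$ lies in the union of the pieces already read that have letter $y$. If there is only one such piece $P_a$, then $V_y=\mathrm{LE}(P_a)$.

Let $P_b$ be the next piece and let $y\in H'$. We claim that *$P_b$ meets $V_y$ if and only if $y=y_b$.*

If $y=y_b$, exactly one earlier piece $P_a$ has letter $y$. So $V_y=\mathrm{LE}(P_a)$, which $P_b$ meets by (b). Conversely, suppose $P_b$ meets $V_y$. Then it meets an earlier piece $P_a$ with letter $y$. By (a), $P_a$ meets no third piece, so by (b) no other earlier piece has letter $y$. Hence $V_y=\mathrm{LE}(P_a)$, and (b) gives $y_b=y$.

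The claim leaves three cases.

1. *$y_b\notin H'$.* Then $P_b$ misses $H$. The two runs append $V_{y_b}:=\mathrm{LE}(P_b)$ and $y_b$ to their active paths.
2. *$y_b$ is in the completed tree.* Then $P_b$ misses the active path and first hits the completed tree in $V_{y_b}$. Add the loop-erasure of the stopped piece to $V_{y_b}$. Both runs finish the current path and skip the rest of it.
3. *$y_b=y_a$ is on the active path.* Both runs erase everything after $V_{y_a}$, respectively $y_a$, and keep everything before it. The set $V_{y_a}$ is replaced by a path in $P_a\cup P_b$ from the first vertex of $P_a$ to the last vertex of $P_b$.

Each case preserves the three properties, which completes the induction.

At the end, $x_i$ lies in the set indexed by the first letter of $Y^i$, and $F_0$ lies in the sets indexed by $\mathrm{LE}(Y^0)$. The path from $x_i$ to $x_j$ in $H$ visits exactly the sets indexed by the corresponding path in $H'$. So the run of $(\omega^i)$ succeeds.

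On that path in $H'$, at most $R$ letters are repeated letters of $y_1,\dots,y_N$. Each contributes at most $\Delta$ to $|D_{ij}-\ell D'_{ij}|$. By the second property, the other letters form at most $R+1$ stretches, each indexed by consecutive pieces of one path. For each such letter $y_a$, the same property shows that the path from $x_i$ to $x_j$ traverses $\mathrm{LE}(P_a)$ from end to end. This includes the case where $y_a$ is an endpoint, since $x_i$ or $x_j$ is then the first vertex of $P_a$. By (c), each stretch contributes at most $\Delta$. ∎

## 4. Three random walk estimates

Put
$$L=n^2(\log n)^{1/2},\qquad r=\lceil n^2(\log n)^{1/10}\rceil,\qquad w=\lceil n^2(\log n)^{1/20}\rceil.$$
The walks will run for a time of order $L$, and the pieces will last for a time of about $r$. Gaps of length $w$ will provide mixing. Writing $a\ll b$ for $a/b\to0$, we have
$$n^2\ll w\ll r\ll\phi(L)\asymp n^2(\log n)^{1/6}. \tag{5}$$

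Let $S^0,\dots,S^k$ be independent copies of $S$, and let $x_0,\dots,x_k$ be independent uniform points of the torus. Put $X^i_t=x_i+S^i_t\bmod n$. A *collision* is an equality $X^i_s=X^j_t$ in which either $i\ne j$, or $i=j$ and $S^i_s\ne S^i_t$.

**Lemma 4.** *Let $I,J$ be intervals of times, each with at least $n$ elements. For any $i,j$, possibly equal, the probability of a collision $X^i_s=X^j_t$ with $s\in I$ and $t\in J$ is at most $C|I||J|/L^2$.*

*Proof.* Let $h=\lfloor n/4\rfloor$ and $A=\{S_s-S'_t:0\le s,t\le h\}$. Represent each element of $A$ by a pair $(s,t)$ with $t$ maximal. For such a pair,
$$\big(S'[t+1,h]-S'_t\big)\cap\big(S[0,h]-S_s\big)=\emptyset.$$
If $s$, $h-s$ and $h-t$ are all at least $\sqrt h$, this has probability at most $C/\log n$ by (L1). There are $O(h^{3/2})$ other pairs. Hence $E|A|\le Cn^2/\log n$.

Cover $I$ and $J$ by $O(|I|/n)$ and $O(|J|/n)$ cells of the form $[ah,(a+1)h]$. It suffices to bound the collision probability for two cells by $Cn^{-4}E|A|$.

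Suppose $i\ne j$. The difference between the positions at the starts of the two cells is uniform and independent of all increments. A collision requires it to lie in a copy of $A$ reduced modulo $n$. This has probability at most $n^{-4}E|A|$.

Suppose $i=j$, and write $S=S^i$. A single cell contains no collision, since $h<n$. For cells $[u-h,u]$ and $[v,v+h]$ with $u\le v$, a collision requires $S_v-S_u=z+ny$ for some $y\ne0$ and some $z$ in the difference set
$$\big(S[u-h,u]-S_u\big)-\big(S[v,v+h]-S_v\big).$$
This set is a copy of $A$, independent of $S_v-S_u$, and its elements satisfy $|z|\le n/2$. Now apply (2). ∎

A *free block* is a simple random walk of $r'=r-w$ steps on the torus, started at a uniform point. For independent free blocks $B,B',B''$, put
$$p=P\big(\mathrm{LE}(B)\cap B'\ne\emptyset\big),\qquad q=P\big(B\text{ meets both }B'\text{ and }B''\big).$$

**Lemma 5.** *We have $p\asymp r^2/L^2$ and $q\le Cp^2$.*

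*Proof.* Lemma 4 gives $p\le Cr^2/L^2$.

For the lower bound we use the symmetry argument of Lyons, Peres and Schramm [11]. Write $B=X[0,r']$ and $B'=X'[0,r']$. Let $U$ count the pairs $(s,t)\in[0,r']^2$ with $X_s=X'_t$. We have
$$P(X_s=X'_t,\ X_{s'}=X'_{t'})=n^{-4}\,P\big(S_{|s-s'|+|t-t'|}\equiv0\bmod n\big).$$
The Gaussian estimate and (2) therefore give
$$EU^2\le\frac{Cr^2}{n^4}\sum_{u=0}^{2r}(u+1)\big((u+1)^{-2}+n^{-4}\big)\le\frac{Cr^2\log n}{n^4}.$$

Suppose $t\le s$ and $X_s=X'_t$. Given $X[0,s]$ and $X'[0,t]$, the continuations $X[s,r']$ and $X'[t,t+r'-s]$ are independent and identically distributed. Let $v$ be the first vertex of $\mathrm{LE}(X[0,s])$ that lies on either continuation. It exists because $X_s$ lies on both. Call $(s,t)$ *good* if $v$ lies on the continuation of $X'$. By symmetry, this has conditional probability at least $1/2$.

The walk $X[s,r']$ visits no vertex of $\mathrm{LE}(X[0,s])$ that precedes $v$, so $v\in\mathrm{LE}(B)$. Thus a good pair forces $\mathrm{LE}(B)\cap B'\ne\emptyset$. The number $Z$ of good pairs satisfies $Z\le U$ and $EZ\ge cr^2/n^4$. By Cauchy–Schwarz,
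$$p\ge P(Z>0)\ge\frac{(EZ)^2}{EU^2}\ge\frac{cr^2}{L^2}.$$

To bound $q$, let $g(A)=P(B'\cap A\ne\emptyset)$ for deterministic sets $A$, so that $q=E[g(B)^2]$. The function $g$ is subadditive and translation invariant. Hence $g(B)\le\sum_{0\le j\le r/n}g_j$, where the variables $g_j=g(X[jn,(j+1)n])$ are independent. A union bound gives $g_j\le Cr/n^3$, and Lemma 4 gives $\sum_jEg_j\le Cr^2/L^2\le Cp$. Therefore
$$q\le\Big(\sum_jEg_j\Big)^2+\sum_jEg_j^2\le Cp^2+\frac{Cr}{n^3}\,p\le Cp^2,$$
since $r/n^3\ll(\log n)^{-4/5}\asymp p$. ∎

**Lemma 6.** *Fix $K<\infty$. With high probability, every subinterval of $[0,KL]$ of length $n^2$ contains a cut time of $S$. Moreover,*
$$\sup_{t\le KL}\Big|\rho(t)-\frac tL\,\phi(L)\Big|=o_P(\phi(L)).$$

*Proof.* Apply (L2) at the $O(\sqrt{\log n})$ positive multiples of $\lfloor n^2/3\rfloor$ up to $KL$. Each window has length $o(n^2)$ and fails to contain a cut time with probability $O(\log\log n/\log n)$. This proves the first claim, for every $K$.

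Fix an integer $\nu\ge1$ and put $u=\lfloor L/\nu\rfloor$. The walks $S$ and $S[ju,\infty)$ have the same retained times from the first cut time after $ju$ onwards. So, for fixed $j$, with high probability $\rho((j+1)u)-\rho(ju)$ is within $n^2$ of a copy of $\rho(u)$.

Since $n^2\ll\phi(u)$, (L3) gives $\rho(ju)/\phi(u)\to j$ in probability for each fixed $j$. Taking $j=\nu$ shows that $\nu\phi(u)/\phi(L)\to1$. As $\rho$ is monotone, the supremum is at most $(2/\nu+o_P(1))\phi(L)$. Finally, $\nu$ is arbitrary. ∎

## 5. Proof of the theorem

Define
$$m=\lfloor1/p\rfloor,\qquad \ell=\frac rL\,\phi(L),\qquad \gamma_n=\frac{\ell\sqrt m}{n^2(\log n)^{1/6}}.$$
By Lemma 5, $\sqrt m\asymp L/r\to\infty$. So $\ell\sqrt m\asymp\phi(L)$, and $\gamma_n\asymp1$ by (5).

Fix $k\ge2$ and $\varepsilon\in(0,1)$. The quantities just defined depend on neither, but implied constants from now on may depend on both. Take $M_i$ as in (4), and put
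$$N=\sum_{i=0}^kM_i=O(L/r),\qquad T=(M+1)r=O(L).$$

**Step 1: pieces and blocks.** Let $c^i_j$ be the first cut time of $S^i$ that is at least $jr$, so that $c^i_0=0$. Let $\xi^i_j$ be independent fair bits. For $0\le i\le k$ and $0\le j<M_i$, define
$$\text{the piece }\ X^i[c^i_j,c^i_{j+1})\qquad\text{and the block }\ X^i\big[jr+\xi^i_j,\ (j+1)r-w+\xi^i_j\big].$$
List them in lexicographic order of $(i,j)$ as $P_1,\dots,P_N$ and $B_1,\dots,B_N$. The pieces of $X^i$ make up the path $\omega^i=X^i[0,c^i_{M_i})$. The pieces will be used in Lemma 3, while the blocks are nearly independent. We first check that the two families intersect in the same way.

Call a time *marginal* if it is within $2w$ of a multiple of $r$. Let $\mathcal G$ be the event that the following hold.

- Each $S^i$ has a cut time in every subinterval of $[0,T]$ of length $n^2$.
- No collision with both times in $[0,T]$ involves a marginal time, or two times of one walk that are at most $2r$ apart.

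The first condition holds with high probability by Lemma 6. For the second, cover the marginal times by $O(N)$ intervals of length $4w$. Likewise, every close pair of times lies in one of $O(N)$ intervals of length $3r$. By Lemma 4, the second condition fails with probability
$$O\Big(\frac{NwT}{L^2}+\frac{Nr^2}{L^2}\Big)=O\Big(\frac wr+\frac rL\Big)\to0.$$
So $P(\mathcal G)\to1$. We claim that on $\mathcal G$, for all $a\ne b$,
$$P_a\cap P_b=B_a\cap B_b,\qquad \mathrm{LE}(P_a)\cap P_b=\mathrm{LE}(B_a)\cap B_b. \tag{6}$$

If $a$ corresponds to $(i,j)$, choose cut times $u\in[jr+1,jr+w]$ and $v\in[(j+1)r-2w,(j+1)r-w]$ of $S^i$, and put $Q_a=X^i[u,v)$. Both $P_a$ and $B_a$ are obtained by extending $Q_a$ over marginal times. Neither contains a collision, so each has the same loops as its lift to $\mathbb Z^4$. Since $u$ and $v$ are cut times, each has a loop-erasure consisting of $\mathrm{LE}(Q_a)$ and some vertices that it visits at marginal times.

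Different pieces of one walk are separated by a cut time, and so are different blocks. Hence every meeting of two pieces, or of two blocks, is a collision and involves no marginal time. Both sides of the first identity in (6) therefore equal $Q_a\cap Q_b$. Both sides of the second equal $\mathrm{LE}(Q_a)\cap Q_b$.

**Step 2: the birthday coupling.** The first block of each walk is a free block. Condition on the walk and its bits up to the end of its $j$th block. The next block starts $w-\xi^i_j+\xi^i_{j+1}$ steps later and has fresh increments. By (3), $(B_1,\dots,B_N)$ is within total variation distance $CNe^{-cw/n^2}\to0$ of $N$ independent free blocks.

We have $N=O(p^{-1/2})$ and, by Lemma 5, $q=O(p^2)$. So for independent free blocks, the probability that some block meets two others is at most $N^3q\to0$.

Consider the array
$$\big(\mathbf 1\{\mathrm{LE}(B_a)\cap B_b\ne\emptyset\}\big)_{a<b}.$$
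If two entries sharing one index both equal $1$, then the shared block meets two others. By (P), the array is therefore within total variation distance $o(1)$ of independent Poisson$(p)$ variables.

Now let $y_1,\dots,y_N$ be independent uniform letters of $K_m$. Apply (P) with parameters $1/m$ and $1/m^2$. It shows that $(\mathbf 1\{y_a=y_b\})_{a<b}$ is within distance $o(1)$ of independent Poisson$(1/m)$ variables. The two Poisson arrays are within distance $N^2|p-1/m|=O(p)$ of each other.

We can thus couple the letters with the walks so that the two indicator arrays agree with high probability. By (6), conditions (a) and (b) of Lemma 3 then hold with high probability. Also $ER\le N^2/m=O(1)$.

**Step 3: lengths.** On $\mathcal G$, each piece has at most $2r$ entries and has the same loops as its lift. By (1), the loop-erased lengths of consecutive pieces of $X^i$ telescope. Write $\rho^i$ for the function $\rho$ of $S^i$. Lemma 6 gives, uniformly in $0\le j<j'\le M_i$,
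$$\rho^i(c^i_{j'})-\rho^i(c^i_j)=\rho^i(j'r)-\rho^i(jr)+O(n^2)=(j'-j)\ell+o_P(\phi(L)).$$
Since $\ell=O(r)$ and $r\ll\phi(L)$, condition (c) holds on $\mathcal G$ for some random $\Delta\ge\ell$ with $\Delta=o_P(\ell\sqrt m)$.

**Step 4: conclusion.** Let $D$ and $D'$ be the outputs of the runs of the paths $\omega^i$ and of their letter sequences. Let $\delta_n$ be the probability that the letter run fails. By Lemma 2, $\limsup_n\delta_n\le(2k+2)\varepsilon$. By Lemma 3, outside an event of probability $\delta_n+o(1)$, both runs succeed and
$$\max_{i<j}\left|\frac{D_{ij}}{\ell\sqrt m}-\frac{D'_{ij}}{\sqrt m}\right|\le\frac{(2R+1)\Delta}{\ell\sqrt m}=o_P(1).$$

The path $\omega^0$ depends only on $X^0$, so Lemma 1 applies to both runs. It shows that $D$ is within total variation distance $\delta_n+o(1)$ of $(d_{\mathcal T}(x_i,x_j))_{i<j}$. It also shows that $D'$ is within distance $\delta_n$ of the corresponding array for the uniform spanning tree of $K_m$.

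Combining these comparisons with (A), we get, for every Lipschitz function $f$ with values in $[0,1]$,
$$\limsup_{n\to\infty}\left|\,Ef\left(\Big(\frac{d_{\mathcal T}(x_i,x_j)}{\ell\sqrt m}\Big)_{i<j}\right)-\int f\,d\mu_k\right|\le3(2k+2)\varepsilon.$$
The left side does not depend on $\varepsilon$, so it is zero. Since $\ell\sqrt m=\gamma_nn^2(\log n)^{1/6}$, the theorem is proved. ∎
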